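\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\T}{\mathbb{T}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimB}{\operatorname{\underline{dim}}_{\mathrm B}}
\newcommand{\up}[1]{\lceil #1\rceil_{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Invariant random compacts of positive dimension]{An elementary proof of
rigidity for $\times p,\times q$ invariant random compacts of positive dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p,q\ge 2$ be multiplicatively independent. Schmieding proved that a random
compact subset of the circle whose law is preserved by multiplication by $p$ and
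by $q$, and which almost surely has positive Hausdorff dimension, is almost
surely the whole circle. We give a short proof that uses neither entropy nor
measure rigidity. Its ingredients are the irrationality of $\log q/\log p$,
Chebyshev's inequality and Fatou's lemma.
\end{abstract}
\maketitle

\section{Introduction}
Write $\T=\mathbb{R}/\mathbb{Z}$, and let $T_m\colon\T\to\T$ be the map
$x\mapsto mx$. Two integers $p,q\ge2$ are multiplicatively independent when
$\log q/\log p$ is irrational. For such a pair, a theorem of
Furstenberg~\cite{Furstenberg} says that every proper closed subset of $\T$
preserved by $T_p$ and $T_q$ is finite.

Kra and Schmieding~\cite{KSirc} proposed a random counterpart of this statement.
The maps $T_m$ act on the space $\CK(\T)$ of nonempty compact subsets of $\T$.
A Borel probability measure on $\CK(\T)$ preserved by a semigroup of these maps
is called an \emph{invariant random compact}, or IRC, for that semigroup. They
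asked the following.

\medskip
\textbf{Question:} Is $\delta_\T$ the only IRC for $T_p,T_q$ that gives full
measure to the infinite sets?
\medskip

As far as we know, this is open. Schmieding~\cite{Schmieding} settled the case
of positive dimension, and the purpose of this note is to give a simpler proof
of his theorem.

\begin{theorem}[{\cite[Theorem 1.1]{Schmieding}}]\label{thm:main}
Let $p,q\ge2$ be multiplicatively independent integers, and let $\mu$ be an IRC
for $T_p,T_q$. If $\dimH Y>0$ for $\mu$-a.e.\ $Y$, then $\mu=\delta_\T$.
\end{theorem}

The only earlier proof we know is the original one. It lifts $\mu$ to a symbolic
system and builds an equivariant family of measures on the random sets, using
the Ledrappier--Walters variational principle, natural extensions and the upper
semicontinuity of relative entropy. It then applies the conditional
Shannon--McMillan--Breiman theorem and the Hochman--Shmerkin
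form~\cite{HochmanShmerkin} of the Rudolph--Johnson theorem. The proof below
needs none of these. It stays on the circle and counts intervals.

The same counting gives the following.

\begin{corollary}\label{cor:dense}
Let $p,q\ge2$ be multiplicatively independent, and let $Y\in\CK(\T)$. Assume
there are $y\in Y$ and $0<c<1/2$ such that
\begin{equation}\label{eq:annuli}
\text{for every } 0<r\le c,\text{ some } y'\in Y \text{ satisfies }
cr\le d(y,y')\le r.
\end{equation}
Then, for each $\eps>0$, the proportion of pairs $(a,b)\in\{0,\dots,N-1\}^2$ for
which $T_p^aT_q^bY$ is $\eps$-dense tends to $1$ as $N\to\infty$.
\end{corollary}

This conclusion was obtained in~\cite[Corollary 1.2]{Schmieding} for
Ahlfors-regular sets of positive dimension. All of those
satisfy~\eqref{eq:annuli}, and so do some countable sets, such as
$\{0\}\cup\{2^{-k}:k\ge1\}$.

Here is the idea of the proof of Theorem~\ref{thm:main}. Fix a large base $L$.
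Suppose that, among the points of $Y$ with some given first $j$ digits, the next
digit takes the set of values $A$. For small $t>0$, multiplication by an integer
close to $tL^{j+1}$ carries these points close to a translate of $tA$. When $j$
is large, we can take this integer to be of the form $p^aq^b$. If $t$ is chosen
at random, then $tA$ is $\eps$-dense modulo $1$ except with probability
$O_\eps(1/|A|)$. The random multiplier is chosen without looking at $Y$, so by
invariance it does not change the probability of being $\eps$-dense. Large digit
sets are therefore hardly more likely than $\eps$-density. Summing over $j$
bounds the mean dimension of $Y$ by $\mu(\{\T\})$, and the theorem follows.

\subsection{Acknowledgments}
The ingredients have the following sources. Lemma~\ref{lem:sublacunary} is due
to Furstenberg~\cite[Part IV]{Furstenberg}, and Lemma~\ref{lem:moment} is the
second-moment argument of Alon and Peres~\cite{AlonPeres} in its simplest case.
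We include both proofs. Averaging the indicator of $\eps$-density over
multipliers and then integrating against an IRC is the method of Kra and
Schmieding~\cite[Theorem 2.1]{KSrigid}; see also Fish and
Sanadhya~\cite{FishSanadhya}. Those papers treat semigroups for which most
images of every infinite set are $\eps$-dense.

The closest deterministic antecedent is due to
Boshernitzan~\cite{Boshernitzan}. He showed that if $m_k\to\infty$ and
$m_{k+1}/m_k\to1$, then the set of $x$ for which $(m_kx)$ is not dense modulo
$1$ has dimension zero. Theorem~\ref{thm:inequality} below can be read as a
version of that principle for random sets. For measures, related lower bounds on
dilates in terms of entropy, with no invariance assumed, were proved by
Bourgain, Lindenstrauss, Michel and Venkatesh~\cite{BLMV}, who also average over
multipliers adapted to one scale, and by Burton and
Juschenko~\cite{BurtonJuschenko}. Our contribution is the observation that a
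one-scale estimate for sets, Lemma~\ref{lem:scale}, can be integrated directly
against $\mu$, so that no measures on the sets need to be constructed.

\section{Notation and background}
We write $d$ for the usual distance on $\T$ and $\lambda$ for Lebesgue measure.
Logarithms are natural.

For an infinite set $S$ of positive integers and a real number $x\ge0$, let
$\up{x}$ be the least element of $S$ that is at least $x$. The set $S$ is
\emph{sublacunary} if $\up{x}/x\to1$ as $x\to\infty$, or equivalently if the
ratios of its consecutive elements tend to $1$. Since $\up{x}-x$ is bounded on
bounded intervals, a sublacunary set satisfies
\begin{equation}\label{eq:gaps}
\sup_{0\le x\le X}\bigl(\up{x}-x\bigr)=o(X)\qquad\text{as }X\to\infty.
\end{equation}

\begin{lemma}\label{lem:sublacunary}
If $p,q\ge2$ are multiplicatively independent, then $S=\{p^aq^b:a,b\ge0\}$ is
sublacunary.
\end{lemma}
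\begin{proof}
Let $\delta>0$. As $\log q/\log p$ is irrational, there is a $B$ such that the
numbers $a\log p+b\log q$, with $a,b\in\mathbb{Z}$ and $0\le b\le B$, meet every
interval of length $\delta$. If $x\ge q^B$, any such number in
$[\log x,\log x+\delta]$ has $a\ge0$. Hence $\up{x}\le e^{\delta}x$.
\end{proof}

\subsection{Space of compact subsets}
We give $\CK(\T)$ the Hausdorff metric. A set is \emph{$\eps$-dense} if every
point of $\T$ is at distance less than $\eps$ from it. The $\eps$-dense compact
sets form an open subset $\CD_\eps$ of $\CK(\T)$, and $\CD_\eps$ decreases to
$\{\T\}$ as $\eps\downarrow0$.

\subsection{Dimension}
Fix an integer $L\ge2$. The \emph{level-$j$ intervals} are the arcs
$[kL^{-j},(k+1)L^{-j})$ with $0\le k<L^j$. For $Y\in\CK(\T)$, let $N_j(Y)$ be
the number of level-$j$ intervals that meet $Y$. Let $b_j(Y)$ be the largest
number of level-$(j+1)$ intervals that meet $Y$ and lie in a single level-$j$
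interval. Then
\begin{equation}\label{eq:branching}
1\le b_j(Y)\le L\qquad\text{and}\qquad N_n(Y)\le\prod_{j=0}^{n-1}b_j(Y).
\end{equation}
The lower box dimension
\[
\dimB Y=\liminf_{n\to\infty}\frac{\log N_n(Y)}{n\log L}
\]
does not depend on $L$, and $\dimH Y\le\dimB Y$; see~\cite[Ch.~3]{Falconer}.
Meeting a given closed set is a closed condition on $Y$, and each interval is a
countable union of closed sets. So $N_n$ and $\dimB$ are Borel functions on
$\CK(\T)$.

\section{Proof of Theorem~\ref{thm:main}}
We prove an inequality in which no invariance is assumed.

\begin{theorem}\label{thm:inequality}
Let $S$ be a sublacunary set of positive integers, and let $\mu$ be any Borel
probability measure on $\CK(\T)$. Then for every $\eps>0$,
\[
\int\dimB Y\,d\mu(Y)\le\sup_{m\in S}\mu\bigl(\{Y:T_mY\in\CD_\eps\}\bigr).
\]
\end{theorem}

To deduce Theorem~\ref{thm:main}, let $\mu$ be an IRC for $T_p,T_q$ and take
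$S=\{p^aq^b:a,b\ge0\}$, which is sublacunary by Lemma~\ref{lem:sublacunary}. By
invariance the right-hand side above equals $\mu(\CD_\eps)$. Letting
$\eps\downarrow0$ gives
\[
\int\dimB Y\,d\mu(Y)\le\mu(\{\T\}).
\]
Since $\dimB\T=1$, the point $Y=\T$ already contributes $\mu(\{\T\})$ to the
integral. Therefore $\dimH Y\le\dimB Y=0$ for $\mu$-a.e.\ $Y\ne\T$, which proves
Theorem~\ref{thm:main}.

\subsection{Proof of Theorem~\ref{thm:inequality}}
It is enough to fix $0<\eps<1/2$ and prove the inequality with $\CD_{3\eps}$ in
place of $\CD_\eps$. For $A\subset\mathbb{Z}$ and $t\in\mathbb{R}$, write
$tA=\{ta\bmod1:a\in A\}\subset\T$.

\begin{lemma}\label{lem:moment}
If $A\subset\mathbb{Z}$ is finite and nonempty, then the set
$E=\{t\in[0,1):tA\notin\CD_\eps\}$ satisfies $\lambda(E)\le1/(\eps^2|A|)$.
\end{lemma}
\begin{proof}
Choose $(t,x)\in\T^2$ uniformly at random, and let $F(t,x)$ be the number of
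$a\in A$ with $d(ta,x)<\eps/2$. For $a\ne a'$, the map
$(t,x)\mapsto(ta-x,\,ta'-x)$ is a surjective endomorphism of $\T^2$, so it
preserves Haar measure. Thus $F$ is a sum of $|A|$ pairwise independent
indicators, each of mean $\eps$. By Chebyshev's inequality,
\[
\mathbb{P}(F=0)\le\frac{\operatorname{Var}F}{(\mathbb{E}F)^2}\le\frac1{\eps|A|}.
\]
If $t\in E$, some $z\in\T$ is at distance at least $\eps$ from $tA$, and then
$F(t,\cdot)$ vanishes on the arc of length $\eps$ centered at $z$. Hence
$\eps\lambda(E)\le\mathbb{P}(F=0)$.
\end{proof}

Now fix $L\ge2$. For $j\ge0$ and $Y\in\CK(\T)$, define
\[
P_j(Y)=\frac1\eps\,\lambda\bigl(\{t\in[0,\eps]:
T_{\up{tL^{j+1}}}Y\in\CD_{3\eps}\}\bigr).
\]
The function $P_j$ is a finite convex combination of the functions
$Y\mapsto\mathbf{1}_{\CD_{3\eps}}(T_mY)$ with $m\in S$. Consequently
\begin{equation}\label{eq:mean}
\int P_j\,d\mu\le\beta,\qquad\text{where }\quad
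\beta=\sup_{m\in S}\mu\bigl(\{Y:T_mY\in\CD_{3\eps}\}\bigr).
\end{equation}

\begin{lemma}\label{lem:scale}
There is a $j_0=j_0(S,\eps,L)$ such that, for all $j\ge j_0$ and all
$Y\in\CK(\T)$,
\[
1-P_j(Y)\le\frac1{\eps^3\,b_j(Y)}.
\]
\end{lemma}
\begin{proof}
By~\eqref{eq:gaps}, we can choose $j_0$ so that $\up{x}-x\le\eps L^j$ whenever
$j\ge j_0$ and $0\le x\le L^{j+1}$. Let $j\ge j_0$, and let $[u,u+L^{-j})$ be a
level-$j$ interval attaining the maximum that defines $b_j(Y)$. Then there are a
set $A\subset\{0,\dots,L-1\}$ of size $b_j(Y)$ and points
\[
y_a=u+s_aL^{-j-1}\in Y,\qquad a\le s_a<a+1\qquad(a\in A).
\]
Let $t\in[0,\eps]$ and $m=\up{tL^{j+1}}$, so that
$0\le mL^{-j-1}-t\le\eps/L$. For each $a\in A$ we have, as real numbers,
\[
my_a-(mu+ta)=(mL^{-j-1}-t)\,s_a+t\,(s_a-a)\in[0,2\eps].
\]
So every point of the translate $mu+tA$ lies within $2\eps$ of $T_mY$. In
particular, $T_mY\in\CD_{3\eps}$ whenever $tA\in\CD_\eps$. By
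Lemma~\ref{lem:moment}, the remaining $t$ form a set of measure at most
$1/(\eps^2|A|)$. Dividing by $\eps$ proves the lemma.
\end{proof}

It remains to sum over scales. Let $j\ge j_0$, and write $b=b_j(Y)$ and
$P=P_j(Y)$. Since $\log b\le\log L$ and $\log b\le b$, Lemma~\ref{lem:scale}
gives
\[
\log b\le P\log L+(1-P)\,b\le P\log L+\eps^{-3}.
\]
For $j<j_0$ we use $b_j(Y)\le L$. By~\eqref{eq:branching} and~\eqref{eq:mean},
for every $n>j_0$,
\[
\int\frac{\log N_n(Y)}{n\log L}\,d\mu(Y)
\le\frac{j_0}{n}+\beta+\frac1{\eps^3\log L}.
\]
Letting $n\to\infty$ and applying Fatou's lemma, we obtain
\[
\int\dimB Y\,d\mu(Y)\le\beta+\frac1{\eps^3\log L}.
\]
Neither the integral nor $\beta$ depends on $L$, so letting $L\to\infty$
completes the proof. \qed

\section{Corollaries}
Corollary~\ref{cor:dense} follows from the averaging argument
of~\cite[Section 4]{Schmieding}, with Lemma~\ref{lem:scale} used in place of
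Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
Fix $c$, and let $\CU$ be the family of sets in $\CK(\T)$ that
satisfy~\eqref{eq:annuli} at one of their points. By compactness of $\T$, the
family $\CU$ is closed. It is also mapped into itself by each $T_m$: apply
\eqref{eq:annuli} with $r/m$ in place of $r$, and note that
$d(my,my')=m\,d(y,y')$ when the right-hand side is at most $1/2$.

Let $K\ge1$ and $L\ge(2/c)^K$ be integers. We claim that
\begin{equation}\label{eq:many}
b_j(Z)\ge K/3\qquad\text{for all }Z\in\CU\text{ and }j\ge1.
\end{equation}
Suppose $Z$ satisfies~\eqref{eq:annuli} at $z$, and put $r_i=(c/2)^iL^{-j}$,
which is at most $c$. For $0\le i<K$, choose $z_i\in Z$ with
$2r_{i+1}\le d(z,z_i)\le r_i$. If $i<k<K$, then
\[
d(z_i,z_k)\ge2r_{i+1}-r_k\ge r_{i+1}\ge L^{-j-1}.
\]
So these $K$ points lie in distinct level-$(j+1)$ intervals. They are all within
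$L^{-j}$ of $z$, so they are covered by three level-$j$ intervals. This
proves~\eqref{eq:many}.

Let $\mu$ be a weak* accumulation point of the measures
$\mu_N=N^{-2}\sum_{0\le a,b<N}\delta_{T_p^aT_q^bY}$. Then $\mu$ is an IRC for
$T_p,T_q$, and $\mu(\CU)=1$. Take $S=\{p^aq^b:a,b\ge0\}$ and $0<\eps<1/2$. For
large $j$, invariance, Lemma~\ref{lem:scale} and~\eqref{eq:many} give
\[
\mu(\CD_{3\eps})=\int P_j\,d\mu\ge1-\frac3{\eps^3K}.
\]
Letting $K\to\infty$ and then $\eps\downarrow0$ shows that $\mu=\delta_\T$.
Hence $\mu_N\to\delta_\T$. Each $\CD_\eps$ is an open neighborhood of $\T$, so
$\mu_N(\CD_\eps)\to1$, as required.
\end{proof}

Finally, we check that Corollary~\ref{cor:dense} covers the Ahlfors-regular
case. Suppose that $s>0$ and that $\nu$ is a measure on $Y$ with
$C^{-1}r^s\le\nu(B_r(y))\le Cr^s$ for all $y\in Y$ and $0<r\le1$. Choose
$0<c<1/2$ with $c^s<C^{-2}$. Then $\nu(B_{cr}(y))<\nu(B_r(y))$ for all such $y$
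and $r$, so~\eqref{eq:annuli} holds at every point of $Y$.

\end{document}
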